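\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{thm}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[The Jacobian ideal and the test ideal of a principal ideal]
{A short proof that the test ideal of a principal ideal contains the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Katzman, Lyubeznik and Zhang that
$\Jac(f)\subseteq\tau((f)^{1-\epsilon})$ for a polynomial or power series $f$ over a field of characteristic $p>0$.
The proof factors a truncated Taylor series of $f$ into linear factors and applies the product rule.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial or power series $f$ in $x_1,\dots,x_n$, write
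$\Jac(f)=(f,\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n})$.
Over $\mathbb{C}$, Ein, Lazarsfeld, Smith and Varolin showed that $\Jac(f)$ lies in the multiplier ideal
$\mathcal{J}((f)^{1-\epsilon})$, and so bounded the number of jumping coefficients of an isolated singularity
\cite[Proposition 3.8]{ELSV04}. This note concerns the counterpart of their result in characteristic $p>0$,
where multiplier ideals are replaced by the generalized test ideals of Hara and Yoshida \cite{HY03}.

Let $k$ be a field of characteristic $p>0$. We take $R$ to be $k[[x_1,\dots,x_n]]$ or, provided $[k:k^p]<\infty$,
$k[x_1,\dots,x_n]$. For an ideal $J$ and $q=p^e$, the ideal generated by the $q$-th powers of the elements of $J$
is denoted by $J^{[q]}$. Among the ideals $J$ for which $J^{[p^e]}$ contains a given $g\in R$ there is a least one,
$I_e(g)$, and the test ideal of $f$ with exponent $c\geq0$ is the increasing union
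\[\tau((f)^c)=\bigcup_{e}I_e\bigl(f^{\lceil cp^e\rceil}\bigr)\]
(see \cite{BMS08,KLZ09}). These ideals decrease as $c$ grows. The \emph{$F$-jumping coefficients} of $f$ are the
numbers $c>0$ such that $\tau((f)^c)\neq\tau((f)^{c'})$ whenever $0\leq c'<c$.

The two statements below are due to Katzman, Lyubeznik and Zhang \cite{KLZ11}.

\begin{thm}[Main Theorem]\label{main}
For every $f\in R$ and every $0<\epsilon\leq1$,
\[\Jac(f)\subseteq\tau((f)^{1-\epsilon}).\]
\end{thm}

\begin{cor}\label{bound}
Suppose that $d=\dim_k R/\Jac(f)$ is finite, as it is when $k$ is perfect and $f$ has an isolated singularity.
Then $[0,1]$ contains at most $d+1$ $F$-jumping coefficients of $f$.
\end{cor}

The original proof (we refer to the arXiv version of \cite{KLZ11}) first establishes an identity among divided
power differential operators over $\mathbb{Z}$. It then reduces the identity modulo $p$ and evaluates the resulting
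derivative of order $p^e$ by Lucas' theorem. When $R/(f)$ is reduced, N\'u\~nez-Betancourt and P\'erez
\cite[Section 5]{NBP13} obtain the containment in a second way, from the theorem of Hochster and Huneke on Jacobian
test elements. That theorem rests on the Lipman--Sathaye theorem (see \cite[Section 3]{HH02}).

Our proof needs no such identity, no passage through characteristic $0$ and no theory of test elements.
It comes from one observation: if $F=(t-a)G$, then $F^{q-1}G=(t-a)^{q-1}G^q$, and the $q$-th power can be read off
from the right-hand side. Once all the roots of $F$ have been adjoined, the derivative $F'$ is a sum of such
cofactors $G$.

The reduction to ideals $J$ with $f^{q-1}\in J^{[q]}$, and the use of regularity at the end, are as in \cite{KLZ11}.
Writing $F'/F$ as $\sum 1/(t-a_j)$ is classical. The nearest relative of Proposition \ref{key} is Cartier's formula
$C(F^{p-1}dF)=dF$ \cite{Car57}, whose iterate also implies that proposition. We use neither the formula nor the
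operator $C$. The only outside result we need is that the Frobenius map of a regular ring is flat \cite{Kun69}.

\section{A result on polynomials in one variable}

In this section $A$ is any commutative ring of characteristic $p$, and $q=p^e$ with $e\geq1$.

Recall that a monic $F\in A[t]$ of positive degree is a product of factors $t-a$ over some ring containing $A$.
Indeed, $A[y]/(F(y))$ contains $A$, and over it $F$ is $t-y$ times a monic polynomial of smaller degree, to which the
same step can be applied.

\begin{prop}\label{key}
If $F\in A[t]$ is monic and $t^q$ divides $F^{q-1}$, then $F'(0)^q=0$.
\end{prop}

\begin{proof}
After enlarging $A$, write $F=\prod_j(t-a_j)$ and put $G_j=\prod_{\ell\neq j}(t-a_\ell)$. Modulo $t^q$,
\[0\equiv F^{q-1}G_j=(t-a_j)^{q-1}G_j^{\,q}\equiv(t-a_j)^{q-1}G_j(0)^q.\]
Comparing coefficients of $t^{q-1}$ gives $G_j(0)^q=0$. By the product rule $F'=\sum_jG_j$, so
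$F'(0)^q=\sum_jG_j(0)^q=0$.
\end{proof}

\section{Proof of the Main Theorem}

We return to the ring $R$ of the introduction. Flatness of Frobenius gives $(J:g)^{[q]}=(J^{[q]}:g^q)$ for every ideal
$J$ and every $g\in R$. In particular, $g^q\in J^{[q]}$ implies $g\in J$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $J=\tau((f)^{1-\epsilon})$; we may assume $J\neq R$. Choose $q=p^e>1/\epsilon$. Then
$\lceil(1-\epsilon)q\rceil\leq q-1$, so $f^{q-1}\in J^{[q]}$ by the definition of $J$. Hence $f^q\in J^{[q]}$ and
$f\in J$.

Fix $i$ and let $A=R/J^{[q]}$. The substitution $x_i\mapsto x_i+t$ is a ring homomorphism $R\to R[[t]]$. Reducing it
modulo $J^{[q]}$ and $t^q$ gives a ring homomorphism
\[\varphi:R\to A[t]/(t^q),\qquad \varphi(g)=g+\frac{\partial g}{\partial x_i}\,t+\cdots.\]
For $g\in J$ we have $\varphi(g^q)=\varphi(g)^q=g^q=0$, so $\varphi$ kills $J^{[q]}$, and with it $f^{q-1}$.

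Let $F\in A[t]$ be the monic polynomial of degree $q$ that represents $\varphi(f)$. Then $t^q$ divides $F^{q-1}$, and
$F'(0)$ is the class of $\frac{\partial f}{\partial x_i}$. Proposition \ref{key} gives
$(\frac{\partial f}{\partial x_i})^q\in J^{[q]}$, and therefore $\frac{\partial f}{\partial x_i}\in J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
Let $c_1<\dots<c_r\leq1$ be $F$-jumping coefficients and set $c_0=0$. Since $c_{r-1}<1$, Theorem \ref{main} gives
\[R=\tau((f)^{c_0})\supsetneq\tau((f)^{c_1})\supsetneq\dots\supsetneq\tau((f)^{c_{r-1}})\supseteq\Jac(f).\]
Thus $r-1\leq d$.
\end{proof}

\begin{thebibliography}{ELSV04}

\bibitem[BMS08]{BMS08}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith,
\emph{Discreteness and rationality of $F$-thresholds},
Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[Car57]{Car57}
P.~Cartier,
\emph{Une nouvelle op\'eration sur les formes diff\'erentielles},
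C. R. Acad. Sci. Paris \textbf{244} (1957), 426--428.

\bibitem[ELSV04]{ELSV04}
L.~Ein, R.~Lazarsfeld, K.~E.~Smith and D.~Varolin,
\emph{Jumping coefficients of multiplier ideals},
Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem[HY03]{HY03}
N.~Hara and K.~Yoshida,
\emph{A generalization of tight closure and multiplier ideals},
Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

\bibitem[HH02]{HH02}
M.~Hochster and C.~Huneke,
\emph{Comparison of symbolic and ordinary powers of ideals},
Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[KLZ09]{KLZ09}
M.~Katzman, G.~Lyubeznik and W.~Zhang,
\emph{On the discreteness and rationality of $F$-jumping coefficients},
J. Algebra \textbf{322} (2009), 3238--3247.

\bibitem[KLZ11]{KLZ11}
M.~Katzman, G.~Lyubeznik and W.~Zhang,
\emph{An upper bound on the number of $F$-jumping coefficients of a principal ideal},
Proc. Amer. Math. Soc. \textbf{139} (2011), 4193--4197; arXiv:1010.1890.

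\bibitem[Kun69]{Kun69}
E.~Kunz,
\emph{Characterizations of regular local rings of characteristic $p$},
Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[NBP13]{NBP13}
L.~N\'u\~nez-Betancourt and F.~P\'erez,
\emph{$F$-jumping and $F$-Jacobian ideals for hypersurfaces},
arXiv:1302.3327.

\end{thebibliography}

\end{document}
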